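\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}_H}
\newcommand{\cL}{\mathcal L}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\allowdisplaybreaks

\begin{document}

\title[Primitive equations under a critical Morrey condition]{Uniqueness of weak solutions to viscous primitive equations under a critical Morrey condition on the initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Leray--Hopf weak solution to the three-dimensional viscous primitive equations is unique if the integrals of $r^{-3}\min\{r|v_0|,r^2|v_0|^2\}$ over vertical columns of radius $r$ are small as $r\to0$. This one condition covers all data in $L^4$, the critical spaces $L^p_HL^q_z$ with $4\leq p<\infty$, all two-dimensional $L^2$ data, and sums of these. It also allows small perturbations in the endpoint spaces $L^{4,\infty}_HL^2_z$ and $L^\infty_HL^1_z$. Known examples show that smallness cannot be replaced by finiteness.
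\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The primitive equations describe large-scale oceanic and atmospheric flows, in which the vertical momentum balance is hydrostatic. We study the isothermal system
\begin{gather}
\partial_tv+(v\cdot\nabla_H)v+w\partial_zv+\nabla_Hp(x,t)-\Delta v+f_0v^\perp=0,\label{main1}\\
\dv\int_{-h}^hv\,dz=0,\qquad w=-\dv\int_{-h}^zv\,dz',\qquad v|_{t=0}=v_0,\label{main2}
\end{gather}
on $\Omega=M\times(-h,h)$, where $M=\mathbb R^2/\mathbb Z^2$. Here $x\in M$ is the horizontal variable, $v=(v^1,v^2)$ and $w$ are the horizontal and vertical velocities, $p$ is the pressure, $f_0$ is the Coriolis parameter, and $v^\perp=(-v^2,v^1)$. We take $v$ to be periodic and even in $z$. By reflection, this is the problem in the layer $M\times(-h,0)$ with impermeable, stress-free walls.

Global weak solutions were constructed by Lions--Temam--Wang \cite{LTW}, and global strong solutions for $H^1$ data by Cao--Titi \cite{CT}. Uniqueness of weak solutions was first obtained for data with $\partial_zv_0\in L^2$, see Bresch et al.\ \cite{BGMR}, Tachim Medjo \cite{TM} and Ju \cite{JU}, and for continuous data, see Kukavica--Pei--Rusin--Ziane \cite{KPRZ}. Li--Titi \cite{LT} proved it for small $L^\infty$ perturbations of data with $v_0\in L^6$ and $\partial_zv_0\in L^2$, and raised the question for $L^p$ data. Giga et al.\ \cite{GGHHK} constructed mild solutions for small $L^\infty_HL^1_z$ perturbations of data in $C(M;L^1_z)$, unique within a class of mild solutions. Binz--Iida \cite{BI} gave a conditional criterion in anisotropic Besov spaces.

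There has been much recent progress. Li--Liu--Titi--Wang \cite{LLTW2D} proved uniqueness for all $L^2$ data in two dimensions. In three dimensions uniqueness can fail, as shown by Liao--Tan \cite{LIAOTAN} for data in $L^3$, and by Li--Liu--Titi--Wang \cite{LLTW} for data in $L^{4,\infty}_HL^\infty_z$ and in $L^\infty_HL^1_z$. The strongest positive result on integrable data that we know of is announced in \cite{LLTW}, with the proof deferred to a companion paper. It asserts uniqueness for $v_0\in L^2\cap L^p_HL^q_z$, with
\begin{equation}\label{line}
\frac2p+\frac1q=1,\qquad 4\leq p<\infty.
\end{equation}
We know this theorem only from its statement in \cite{LLTW}, and do not use it. Our aim is a single scaling invariant criterion which contains it, contains the two-dimensional theorem, and reaches the two endpoint spaces in which the examples of \cite{LLTW} lie.

We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, or of $L^r(M)$ for functions of $x$ alone. In the mixed spaces $L^p_HL^q_z$ and their Lorentz variants $L^{p,s}_HL^q_z$, the norm in $z$ is taken first, and $L^{\infty,\infty}=L^\infty$. We set
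$$
\bar\phi(x)=\frac1{2h}\int_{-h}^h\phi\,dz,\qquad [\phi](x)=\Big(\int_{-h}^h|\phi|^2dz\Big)^{1/2},
$$
and $\mathcal H=\{v\in L^2(\Omega)\,|\,v\text{ is even in }z,\ \dv\bar v=0\}$. The disc of center $x$ and radius $r$ is $D(x,r)$. Unless stated otherwise, $C,C_1,C_2,\dots$ are positive constants depending only on $h$. Weak solutions are of Leray--Hopf type, as in \cite{LT}.

\begin{definition}\label{def}
Let $v_0\in\mathcal H$. A weak solution to (\ref{main1})--(\ref{main2}) is a function $v$, weakly continuous from $[0,\infty)$ to $\mathcal H$ and belonging to $L^2_{loc}([0,\infty);H^1_{per}(\Omega))$, such that:

(i) for every periodic $C^1$ field $\varphi$ with values in $\mathcal H$ that vanishes for large $t$,
$$
\int_0^\infty\!\!\int_\Omega\big\{-v\cdot\partial_t\varphi+((v\cdot\nabla_H)v+w\partial_zv+f_0v^\perp)\cdot\varphi+\nabla v:\nabla\varphi\big\}=\int_\Omega v_0\cdot\varphi(0);
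$$

(ii) $\frac{d}{dt}\|v\|_2^2+2\|\nabla v\|_2^2\leq0$ in $\mathcal D'((0,\infty))$, and $\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2\leq\|v_0\|_2^2$ for a.e.\ $t$.
\end{definition}

Our first theorem is conditional. It involves only the kinetic energy of vertical lines, and no derivative of the solutions.

\begin{theorem}\label{thm1}
There is $\varepsilon_1>0$, depending only on $h$, with the following property. Let $v$ and $\tilde v$ be weak solutions with data $v_0$ and $\tilde v_0$. Suppose that, for some $0<T\leq\min\{h^2,(1+|f_0|)^{-1}\}$,
\begin{equation}\label{cond}
\|v(t)\|_{L^\infty_HL^2_z}+\|\tilde v(t)\|_{L^\infty_HL^2_z}\leq\varepsilon_1t^{-1/4},\qquad0<t\leq T.
\end{equation}
If $v_0=\tilde v_0$, then $v\equiv\tilde v$. More generally, if $\|\tilde v_0-v_0\|_2\leq1$, then
$$
\|\tilde v(t)-v(t)\|_2^2\leq C(1+\|v_0\|_2^2)\,t^{-1/2}\|\tilde v_0-v_0\|_2,\qquad0<t\leq T.
$$
\end{theorem}

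As in \cite{LLTW2D}, the difference $\tilde v-v$ is measured in a norm that is weaker than $L^2$ in the vertical direction. The norm of $H^{-1/2}_z$ used there loses a logarithm, which we cannot afford under (\ref{cond}). We split the difference instead into a part in $L^1_z$ and the vertical derivative of a function in $L^2$. The first part is dominated by a solution of a two-dimensional heat equation, from which the vertical velocity has disappeared.

To state the main result, we define
$$
\Theta_r(v_0)=\sup_{x}\frac1{r^3}\int_{D(x,r)\times(-h,h)}\min\{r|v_0|,r^2|v_0|^2\},\qquad\Theta(v_0)=\limsup_{r\to0}\Theta_r(v_0).
$$

\begin{theorem}\label{thm2}
There is $\varepsilon_0>0$, depending only on $h$, such that the following hold for every $v_0\in\mathcal H$ with $\Theta(v_0)\leq\varepsilon_0$:

(i) every weak solution with data $v_0$ satisfies
$$
\limsup_{t\to0}\,t^{1/4}\|v(t)\|_{L^\infty_HL^2_z}\leq C\,\Theta(v_0)^{1/2};
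$$

(ii) system (\ref{main1})--(\ref{main2}) has exactly one weak solution with data $v_0$.
\end{theorem}

Proving uniqueness by showing that \emph{every} weak solution from small Morrey data is small is a known strategy for the Navier--Stokes equations, see Lemari\'e-Rieusset \cite{LR}, Jia \cite{JIA} and Bradshaw--Tsai \cite{BT}. There it rests on the local energy inequality. That argument is not available here, since $\Theta$ controls the large values of $v_0$ only in $L^1$. Following \cite{LT}, we decompose $v$ by means of linear equations whose drift is the solution itself. The additional ingredient is an absorption term, which acts where $|v|$ exceeds a multiple of $t^{-1/2}$. With this term, the linear flow obeys local estimates of Nash--Davies type \cite{NASH,DAVIES} whatever the size of the drift. The absorbed mass is then shown to be controlled by a small multiple of itself.

\begin{corollary}\label{cor}
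There is $\sigma_0>0$, depending only on $h$, such that the weak solution is unique for every $v_0\in\mathcal H$ of the form $v_0=g_1+\dots+g_n+V_0$, where each $g_i$ is of one of the following types, with no restriction on its size:

(a) $g_i\in L^{p,s}_HL^q_z$, for some $(p,q)$ as in (\ref{line}) and $1\leq s<\infty$;

(b) $g_i\in C(M;L^1_z)$;

(c) $g_i\in L^2(\Omega)$ is independent of $x^1$ or of $x^2$;

\noindent and where $\|V_0\|_{L^{p,\infty}_HL^q_z}\leq\sigma_0$ for some $4\leq p\leq\infty$ and $\frac2p+\frac1q=1$. In particular, uniqueness holds for all $v_0\in\mathcal H\cap L^p(\Omega)$ with $4\leq p\leq\infty$.
\end{corollary}

\begin{proof}
We have $\Theta(f+g)\leq4\Theta(f)+4\Theta(g)$, and $\Theta(f)=0$ for bounded $f$. Let $4\leq p\leq\infty$ and $\frac2p+\frac1q=1$, so that $1\leq q\leq2$ and $2(1-\frac qp)=3-q$. Since $\min\{a,a^2\}\leq a^q$ and $p/q\geq2$,
\begin{equation}\label{emb}
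\Theta_r(f)\leq r^{q-3}\sup_x\int_{D(x,r)}\|f\|_{L^q_z}^q\leq C\|f\|_{L^{p,\infty}_HL^q_z}^q,\qquad r\leq\tfrac12.
\end{equation}
Functions of type (a) or (b) are limits of bounded functions in one of these norms, by truncation or by mollification in $z$. Hence they have $\Theta=0$. If $g\in L^2$ is independent of $x^2$, then $\Theta_r(g)\leq2\sup_c\int_{c-r}^{c+r}[g]^2dx^1\to0$, and likewise with $x^1$ and $x^2$ exchanged. Thus $\Theta(v_0)\leq4\Theta(V_0)\leq C\sigma_0$ if $\sigma_0\leq1$, and Theorem \ref{thm2} applies. Finally, $L^p(\Omega)\subset L^4_HL^2_z$ for $p\geq4$.
\end{proof}

\begin{remark}
The uniqueness statements of \cite[Theorem 1.2]{LT} and \cite{KPRZ}, and the one announced in \cite{LLTW}, are contained in case (a). Case (c) gives the theorem of \cite{LLTW2D}, now with uniqueness among three-dimensional solutions and with rough three-dimensional perturbations allowed. Case (b), with $V_0$ small in $L^\infty_HL^1_z$, gives uniqueness among all weak solutions for the finite energy periodic data of \cite{GGHHK}.
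\end{remark}

\begin{remark}
Theorem \ref{thm2} is sharp, in the sense that $\Theta(v_0)<\infty$ does not suffice. For $f_0=0$, Theorems 1.1 and 1.3 of \cite{LLTW} give data in $\mathcal H\cap L^{4,\infty}_HL^\infty_z$ and in $\mathcal H\cap L^\infty_HL^1_z$, each with a continuum of weak solutions. By (\ref{emb}), both have finite $\Theta$. So the smallness of $V_0$ cannot be dropped at either end, $p=4$ or $p=\infty$. On the other hand, our condition is not necessary, since vertical regularity can make up for a lack of integrability. In particular, we do not recover \cite[Theorem 5.1]{JU} or \cite[Theorem 1.1]{LT}, which need no $L^6$ assumption.
\end{remark}

Section \ref{sec2} contains the preliminary lemmas, and Theorem \ref{thm1} is proved in Section \ref{sec3}. In Section \ref{sec4} we derive a priori estimates for smooth solutions, from which Theorem \ref{thm2} is deduced in Section \ref{sec5}.

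\section{Preliminaries}\label{sec2}

We use the following known facts, see \cite{LTW}, \cite[Corollary 3.1]{LT} and \cite{CT}.

\begin{lemma}\label{reg}
For every $v_0\in\mathcal H$ there is a weak solution. Every weak solution is smooth for $t>0$ and satisfies $\|v(t)\|_2^2+2\int_0^t\|\nabla v\|_2^2=\|v_0\|_2^2$ for all $t$. In particular, $v\in C([0,\infty);L^2)$. Two weak solutions that agree at a positive time agree at all later times.
\end{lemma}

Let $\Pi=(-\Delta_H)^{-1}\dv\dv$, which is bounded on $L^r(M)$ for $1<r<\infty$, and let $\langle v\rangle$ be the mean of $v$ over $\Omega$. As $\dv\bar v=0$, there is a mean zero function $\xi(x,t)$ with $\nabla_H\xi=\langle v\rangle^\perp-\bar v^\perp$. Averaging (\ref{main1}) in $z$ and taking the divergence, we find
\begin{equation}\label{press}
p=\pi+f_0\xi,\qquad\pi=\Pi(\overline{v\otimes v}).
\end{equation}
Multiplying (\ref{main1}) by $2v$ and integrating in $z$ only, we obtain for $t>0$
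\begin{equation}\label{column}
(\partial_t-\Delta_H)[v]^2+2[\nabla v]^2+\dv\Big(\int_{-h}^hv|v|^2dz+4h\pi\bar v\Big)=-4hf_0\langle v\rangle^\perp\cdot\bar v.
\end{equation}

The next lemma follows directly from the Cauchy--Schwarz and Young inequalities.

\begin{lemma}\label{avg}
Let $0<\ell\leq h$ and $J_\ell\phi(z)=\ell^{-1}\int_z^{z+\ell}\phi\,dz'$, for $\phi$ periodic in $z$. Then
\begin{gather*}
\|J_\ell\phi\|_{L^\infty_z}\leq\ell^{-1/2}[\phi],\qquad\|\phi-J_\ell\phi\|_{L^\infty_z}\leq\ell^{1/2}[\partial_z\phi],\qquad[\phi-J_\ell\phi]\leq\ell[\partial_z\phi],\\
\|J_\ell\phi\|_{L^\infty_z}\leq\ell^{-1}\|\phi\|_{L^1_z},\qquad[J_\ell\phi]\leq\ell^{-1/2}\|\phi\|_{L^1_z},\qquad[\partial_zJ_\ell\phi]\leq2\ell^{-1}[\phi].
\end{gather*}
In particular, $\|\phi\|_{L^\infty_z}\leq\ell^{-1/2}[\phi]+\ell^{1/2}[\partial_z\phi]$.
\end{lemma}

We also need Nash's estimate \cite{NASH}, in a form that does not depend on the size of the drift.

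\begin{lemma}\label{nash}
Let $T\leq1$, let $B$ be a smooth periodic vector field, and let $c$ be a bounded function on $\Omega\times[0,T]$. Suppose that $|\operatorname{div}B|\leq\gamma(t)$ and $c\geq-\gamma(t)$, with $\int_0^T\gamma\leq\Gamma$. Then the solutions of $\partial_t\eta+B\cdot\nabla\eta-\Delta\eta+c\eta=0$ satisfy
$$
\|\eta(t)\|_r\leq C_\Gamma(t-s)^{-\frac32(\frac1q-\frac1r)}\|\eta(s)\|_q,\qquad1\leq q\leq r\leq\infty,\quad0\leq s<t\leq T,
$$
where $C_\Gamma$ depends only on $h$ and $\Gamma$.
\end{lemma}

\begin{proof}
By the maximum principle we may assume $\eta\geq0$. Then
$$
\frac d{dt}\|\eta\|_1\leq2\gamma\|\eta\|_1,\qquad\frac d{dt}\|\eta\|_2^2+2\|\nabla\eta\|_2^2\leq3\gamma\|\eta\|_2^2.
$$
With the Nash inequality $\|\eta\|_2^{10/3}\leq C\|\eta\|_{H^1}^2\|\eta\|_1^{4/3}$, this gives the cases $(q,r)=(1,1)$ and $(1,2)$. The adjoint equation has the same form, with $-B$ and $c-\operatorname{div}B$ in place of $B$ and $c$. Duality gives the cases $(\infty,\infty)$ and $(2,\infty)$, and composition gives $(1,\infty)$. The rest follows by interpolation.
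\end{proof}

Set $\tn{\phi}_\tau^2=\sup_{0<t\leq\tau}\|\phi\|_2^2+\int_0^\tau\|\nabla\phi\|_2^2dt$. Since $|\nabla_H[\phi]|\leq[\nabla\phi]$, the Ladyzhenskaya inequality on $M$ gives
\begin{equation}\label{lady}
\int_0^\tau\!\!\int_M[\phi]^4\leq C\tn{\phi}_\tau^4,\qquad\tau\leq1.
\end{equation}

\begin{lemma}\label{lin}
Let $U$ be smooth, periodic and divergence free on $\Omega\times[0,T]$, with $T\leq1$, and put $\cL=\partial_t+U\cdot\nabla-\Delta$. Let $k(t)=ct^{-1/2}$ with a constant $c>0$, and let $\tau\leq T$. For solutions in $C([0,T];L^2)\cap L^2(0,T;H^1)$, the following hold, with constants independent of $U$ and $f_0$.

(i) If $\zeta$ is a scalar and $\cL\zeta=0$, then
$$
\tn{(\zeta-k)_+}_\tau^2\leq2c\int_0^\tau t^{-3/2}\|(\zeta-k)_+\|_1dt.
$$

(ii) If $\cL\chi+f_0\chi^\perp=-\nabla_HP$, with $P\in L^2(\Omega\times(0,T))$, then
$$
\tn{\chi}_\tau^2+c\int_0^\tau t^{-3/2}\|(|\chi|-k)_+\|_1dt\leq C\Big(\|\chi(0)\|_2^2+\int_0^\tau\|P\|_2^2dt\Big).
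$$

(iii) If $\cL\psi+f_0\psi^\perp=-\nabla_HP$, $\psi(0)=0$ and $\|P(t)\|_6\leq Kt^{-5/12}$, then $\|\psi(t)\|_\infty\leq CKt^{-1/6}$.
\end{lemma}

\begin{proof}
(i) As $k'=-k/(2t)$, testing with $2(\zeta-k)_+$ gives
$$
\frac d{dt}\|(\zeta-k)_+\|_2^2+2\|\nabla(\zeta-k)_+\|_2^2=\frac kt\|(\zeta-k)_+\|_1.
$$
We integrate, and note that $\|(\zeta-k)_+\|_2\to0$ as $t\to0$, because $\zeta\in C([0,T];L^2)$.

(ii) The bound on $\tn{\chi}_\tau$ is the energy estimate. The function $H(t,\chi)=(|\chi|-k)_+^2$ is $C^{1,1}$ in $\chi$, with Hessian bounded by $2$, and $\partial_tH=\frac kt(|\chi|-k)_+$. When we test with $\nabla_\chi H$, the drift and the Coriolis term drop out, so that
$$
\frac kt\|(|\chi|-k)_+\|_1\leq\frac d{dt}\int_\Omega H(t,\chi)+C\|\nabla\chi\|_2^2+C\|P\|_2^2.
$$
Integrate over $(s,\tau)$, use $0\leq H\leq|\chi|^2$, and let $s\to0$.

(iii) Testing with $|\psi|^4\psi$ gives $\frac d{dt}\|\psi\|_6^6\leq C\|P\|_6^2\|\psi\|_6^4$, and hence $\|\psi(t)\|_6^2\leq C\int_0^t\|P\|_6^2$. For rough $P$ this is justified by approximation. Fix $t$, put $t_j=(1-2^{-j})t$, and let $\psi_j$ be the solution with zero data and with $P$ replaced by $P\mathbf 1_{(t_j,t_{j+1})}$. Then $\psi(t)=\sum_{j\geq0}\psi_j(t)$ in $L^6$. After time $t_{j+1}$, the field $\psi_j$, rotated through the angle $f_0t$, solves $\cL\phi=0$. By Lemma \ref{nash},
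$$
\|\psi_j(t)\|_\infty\leq C(2^{-j}t)^{-1/4}\Big(\int_{t_j}^{t_{j+1}}K^2s^{-5/6}ds\Big)^{1/2}\leq CK2^{-j/4}t^{-1/6}.
$$
Summation in $j$ completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
We write $\varepsilon$ for $\varepsilon_1\leq1$, which will be decreased finitely many times. The constants do not depend on $\varepsilon$ until the last step. Put $\ell=\sqrt t\leq\min\{1,h\}$, and
$$
e=[v]^2+[\tilde v]^2,\qquad g=[\nabla v]^2+[\nabla\tilde v]^2,\qquad\text{so that}\quad e^{1/2}\leq\varepsilon\ell^{-1/2}.
$$
Fix $s\in(0,T)$. We work on $[s,T]$, where both solutions are smooth by Lemma \ref{reg}.

\smallskip
\textbf{Step 1. Decomposition of the difference.} Let $u=\tilde v-v$, $\omega=\tilde w-w$ and $F=\tilde v\otimes u+u\otimes v$. Then
\begin{equation}\label{equ}
\partial_tu+\dv F+\partial_z(\tilde wu+\omega v)+\nabla_H(\tilde p-p)-\Delta u+f_0u^\perp=0.
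\end{equation}
Let $W$ be the periodic solution of the linear problem
\begin{equation}\label{eqW}
\partial_tW+\tilde w\partial_zW-\Delta W+f_0W^\perp=-\omega v,\qquad W(s)=0.
\end{equation}
It is smooth and odd in $z$, so it vanishes at $z=\pm h$. Define $a=u-\bar u-\partial_zW$ and $A=\int_{-h}^za\,dz'$. Since $\bar a=0$, the function $A$ is periodic. Since $\dv\bar u=0$, we have $\omega=-\dv(A+W)$. Subtracting from (\ref{equ}) its vertical average and the $z$-derivative of (\ref{eqW}), we get
$$
\partial_ta+\partial_z(\tilde wa)-\Delta a+f_0a^\perp=S,\qquad S:=-\dv(F-\bar F)+(\dv\tilde v)\bar u.
$$
By the Cauchy--Schwarz inequality,
$$
\|S\|_{L^1_z}\leq\sigma:=C\big(e^{1/2}[\nabla u]+g^{1/2}[u]\big).
$$
Let $m(x,t)$ solve $(\partial_t-\Delta_H)m=\sigma$, with $m(s)=\|a(s)\|_{L^1_z}$. Both $\sigma$ and $m(s)$ are Lipschitz. The function $a_\delta=(|a|^2+\delta^2)^{1/2}$ satisfies
$$
\partial_ta_\delta+\partial_z(\tilde wa_\delta)-\Delta a_\delta\leq|S|+\delta|\partial_z\tilde w|.
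$$
We integrate in $z$, apply the maximum principle on $M$, and let $\delta\to0$. This gives
\begin{equation}\label{am}
|A|\leq\|a\|_{L^1_z}\leq m.
\end{equation}
The estimates below are written in terms of
\begin{gather*}
\alpha_0=\ell^{-1/2}\|u\|_2,\quad\alpha_1=\ell^{1/2}\|\nabla u\|_2,\quad\beta_0=\ell^{-3/2}\|W\|_2,\quad\beta_1=\ell^{-1/2}\|\nabla W\|_2,\\
\gamma_0=\ell^{-1}\|m\|_2,\quad\gamma_1=\|\nabla_Hm\|_2,\quad\gamma_2=\ell^{1/2}\|mg^{1/2}\|_2,\quad b=\ell^{-1}\|\bar u\|_2.
\end{gather*}

\textbf{Step 2. Estimates on $W$ and $u$.} Test (\ref{eqW}) with $W$. Using $\partial_z\tilde w=-\dv\tilde v$ and $\omega=-\dv(A+W)$, and integrating by parts, we find
\begin{align*}
\frac12\frac d{dt}\|W\|_2^2+\|\nabla W\|_2^2={}&\int_\Omega\{(\tilde v\cdot\nabla_H)W\cdot W+(\dv W)v\cdot W\}\\
&-\int_\Omega\{(A\cdot\nabla_H)v\cdot W+(A\cdot\nabla_H)W\cdot v\}.
\end{align*}
By Lemma \ref{avg}, the first integral is at most
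$$
C\int_Me^{1/2}[\nabla W]\,\|W\|_{L^\infty_z}\leq C\varepsilon\ell\beta_1(\beta_0+\beta_1).
$$
By (\ref{am}), the modulus of the second is at most $C\ell(\gamma_2\beta_0+\varepsilon\gamma_0\beta_1)$. Differentiating the weight $\ell^{-1}$ produces the term $-\frac12\beta_0^2$. Hence, for small $\varepsilon$,
\begin{equation}\label{estW}
\frac d{dt}\big(\ell^{-1}\|W\|_2^2\big)+\frac14\beta_0^2+\beta_1^2\leq C(\gamma_0^2+\gamma_2^2).
\end{equation}

Next, testing (\ref{equ}) with $u$ gives
$$
\frac12\frac d{dt}\|u\|_2^2+\|\nabla u\|_2^2=\int_\Omega(u\cdot\nabla_H)u\cdot v+\int_\Omega\omega v\cdot\partial_zu=:I_1+I_2.
$$
As above, $\ell|I_1|\leq C\varepsilon\alpha_1(\alpha_0+\alpha_1)$. For $I_2$, we put $B=J_\ell A$ and write
$$
\omega=(\omega-J_\ell\omega)-J_\ell\dv W-\dv B.
$$
Since $\partial_z\omega=-\dv u$, Lemma \ref{avg} bounds the $L^\infty_z$ norms of the first two terms by $C\ell^{1/2}[\nabla u]$ and $C\ell^{-1/2}[\nabla W]$. Their contribution to $\ell|I_2|$ is therefore at most $C\varepsilon\alpha_1(\alpha_1+\beta_1)$. For the third term we integrate by parts, first in $x$ and then in $z$:
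$$
-\int_\Omega(\dv B)v\cdot\partial_zu=\int_\Omega\{(B\cdot\nabla_H)v\cdot\partial_zu-\partial_zv\cdot(B\cdot\nabla_H)u-v\cdot(\partial_zB\cdot\nabla_H)u\}.
$$
Here $|B|\leq m$ and $|\partial_zB|=|J_\ell a|\leq m/\ell$, by (\ref{am}). So this term contributes at most $C\alpha_1(\gamma_2+\varepsilon\gamma_0)$ to $\ell|I_2|$. Consequently, for small $\varepsilon$,
\begin{equation}\label{estu}
\frac d{dt}\big(\ell\|u\|_2^2\big)+\alpha_1^2\leq C(\alpha_0^2+\beta_1^2+\gamma_0^2+\gamma_2^2).
\end{equation}
For $0<\theta\leq1$ we have $u=\bar u+(u-J_{\theta\ell}u)+J_{\theta\ell}a+\partial_zJ_{\theta\ell}W$. By Lemma \ref{avg} and (\ref{am}),
$$
\alpha_0\leq Cb+\theta\alpha_1+\theta^{-1/2}\gamma_0+2\theta^{-1}\beta_0.
$$
Fixing $\theta$ small, we infer from (\ref{estu}) that
$$
\frac d{dt}\big(\ell\|u\|_2^2\big)+\frac12(\alpha_0^2+\alpha_1^2)\leq C_1(\beta_0^2+\beta_1^2+\gamma_0^2+\gamma_2^2+b^2).
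$$
Set $X=\ell\|u\|_2^2+8C_1\ell^{-1}\|W\|_2^2$, so that $X/t=\alpha_0^2+8C_1\beta_0^2$. Adding $8C_1$ times (\ref{estW}), we arrive at
\begin{equation}\label{estX}
X'+\frac X{8t}+\frac14(\alpha_0^2+\alpha_1^2)\leq C(\gamma_0^2+\gamma_2^2+b^2).
\end{equation}

\textbf{Step 3. Estimates on $m$ and $\bar u$.} The equation for $m$ gives
\begin{equation}\label{estm}
\frac d{dt}\|m\|_2^2+2\gamma_1^2=2\int_Mm\sigma\leq C(\varepsilon\gamma_0\alpha_1+\gamma_2\alpha_0).
\end{equation}
To control $\gamma_2$, we add the identities (\ref{column}) for $v$ and $\tilde v$:
$$
(\partial_t-\Delta_H)e+2g+\dv(\Phi_1+\Phi_2)=\Phi_0.
$$
Here $\Phi_1$ is the sum of the cubic fluxes, $\Phi_2$ is the sum of the pressure fluxes, and $\Phi_0$ is the sum of the right-hand sides. By Lemma \ref{avg} and the boundedness of $\Pi$ on $L^4$,
$$
|\Phi_1|\leq C\big(\varepsilon^3\ell^{-2}+\varepsilon^2\ell^{-1/2}g^{1/2}\big),\qquad\|\Phi_2\|_4\leq C\varepsilon^3\ell^{-3/2},\qquad|\Phi_0|\leq C|f_0|\varepsilon^2\ell^{-1}.
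$$
Integration by parts yields
\begin{align*}
\frac d{dt}\Big(\ell\int_Mm^2e\Big)+2\gamma_2^2+2\ell\int_M|\nabla_Hm|^2e={}&\frac1{2\ell}\int_Mm^2e+\ell\int_M(2m\sigma e+m^2\Phi_0)\\
&+2\ell\int_Mm\nabla_Hm\cdot(\Phi_1+\Phi_2-2\nabla_He).
\end{align*}
Since $|f_0|t\leq1$, the first two integrals on the right contribute at most $C\varepsilon^2(\gamma_0^2+\int_Mm\sigma)$. For the last one, we use $|\nabla_He|\leq2e^{1/2}g^{1/2}$ and the Ladyzhenskaya inequality, which gives $\|m\|_4\leq C\ell^{1/2}(\gamma_0+\gamma_1)$. It contributes at most $C\varepsilon^3\gamma_1(\gamma_0+\gamma_1)+C\varepsilon\gamma_1\gamma_2$. By (\ref{estm}) and the Young inequality,
\begin{equation}\label{estme}
\frac d{dt}\Big(\ell\int_Mm^2e\Big)+\gamma_2^2\leq C\varepsilon^2(\gamma_0^2+\gamma_1^2+\alpha_0^2+\alpha_1^2).
\end{equation}
Testing the vertical average of (\ref{equ}) with $\bar u$, we also have
\begin{equation}\label{estb}
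\frac d{dt}\|\bar u\|_2^2\leq C\|\bar F\|_2^2\leq C\varepsilon^2\alpha_0^2.
\end{equation}
Let $Y=\|m\|_2^2+\varepsilon^{-1}\ell\int_Mm^2e+\|\bar u\|_2^2$, and note that the middle term is at most $\varepsilon\|m\|_2^2$. We combine (\ref{estm})--(\ref{estb}), using $C\gamma_2\alpha_0\leq\frac1{2\varepsilon}\gamma_2^2+C'\varepsilon\alpha_0^2$. For small $\varepsilon$, this gives
\begin{equation}\label{estY}
Y'+\frac{\gamma_2^2}{2\varepsilon}\leq C_2\varepsilon(\gamma_0^2+\alpha_0^2+\alpha_1^2).
\end{equation}

\textbf{Step 4. Conclusion.} Put $Z=Y+4C_2\varepsilon X$. Since $\gamma_0^2+b^2\leq Y/t$, it follows from (\ref{estX}) and (\ref{estY}) that, for small $\varepsilon$,
\begin{equation}\label{estZ}
Z'+\frac{Z-Y}{8t}\leq\frac{C\varepsilon}tY\leq\frac Y{4t}.
\end{equation}
We now fix $\varepsilon_1=\varepsilon$. As $Y\leq Z$, (\ref{estZ}) gives both $(t^{-1/4}Z)'\leq0$ and $(t^{1/8}Z)'\leq t^{-7/8}Y$. Hence
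\begin{equation}\label{grow}
Z(t)\leq\Big(\frac t\tau\Big)^{1/4}Z(\tau)\leq\Big(\frac t\tau\Big)^{1/4}\Big(Z(s)+8\sup_{[s,\tau]}Y\Big),\qquad s\leq\tau\leq t\leq T.
\end{equation}
Because $W(s)=0$, we have $Z(s)\leq C\|u(s)\|_2^2$. Let $R=\|v_0\|_2+\|\tilde v_0\|_2$. From $[u]\leq Ce^{1/2}$ and $[\nabla u]\leq Cg^{1/2}$ we get $\|\sigma\|_2\leq Ct^{-1/4}(\|\nabla v\|_2+\|\nabla\tilde v\|_2)$. By the energy identity,
$$
\|m(t)\|_2\leq\|m(s)\|_2+\int_s^t\|\sigma\|_2\leq C\big(\|u(s)\|_2+Rt^{1/4}\big).
$$
By (\ref{estb}), $\|\bar u(t)\|_2$ obeys the same bound. Inserting these bounds in (\ref{grow}), we obtain
$$
t^{1/2}\|u(t)\|_2^2\leq C(t/\tau)^{1/4}\big(\|u(s)\|_2^2+R^2\tau^{1/2}\big),
$$
with $C$ independent of $s$. Let $s\to0$, so that $\|u(s)\|_2\to d:=\|\tilde v_0-v_0\|_2$. If $d=0$, we let $\tau\to0$ and find $u=0$ on $[0,T]$, and then for all times by Lemma \ref{reg}. If $0<d\leq1$, the choice $\tau=\min\{t,d^4\}$ gives the stated estimate.
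\end{proof}

\section{A priori estimates for regular solutions}\label{sec4}

Throughout this section, $v_0\in\mathcal H$, $0<\varepsilon\leq1$ and $0<r_0\leq\frac12$ are fixed, with
\begin{equation}\label{data}
\Theta_r(v_0)\leq\varepsilon^2,\qquad0<r\leq r_0.
\end{equation}
We let $v$ be a solution of the primitive equations that is smooth on $\Omega\times[0,T]$, where $T\leq r_0^2$, and satisfies $\|v(t)\|_2\leq\|v_0\|_2$. Its initial value $v(0)$ is \emph{not} assumed to equal $v_0$, and no constant will depend on the smoothness of $v$. Put
\begin{gather*}
\cL=\partial_t+v\cdot\nabla_H+w\partial_z-\Delta,\qquad\kappa(t)=\tfrac18t^{-1/2},\qquad V=t^{-1/2}(|v|-\kappa)_+,\\
Q(x,t)=\int_{-h}^h(|v|-\kappa)_+dz,\qquad\mu(\tau)=\int_0^\tau t^{-3/2}\|Q\|_1dt.
\end{gather*}
Since $v$ is bounded, $V$ and $Q$ vanish for small $t$. Thus $V$ is bounded and Lipschitz, and $\mu$ is finite. Let $\rho\geq0$ solve the problem with absorption
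\begin{equation}\label{eqrho}
\cL\rho+V\rho=0,\qquad\rho(0)=|v_0|.
\end{equation}

\begin{proposition}[\textbf{Local estimates on $\rho$}]\label{prop1}
For $0<t\leq T$,
$$
\|\rho(t)\|_\infty\leq C\varepsilon t^{-1/2},\qquad\sup_x\int_{D(x,\sqrt t)}[\rho(t)]^2\leq C\varepsilon^2t^{1/2}.
$$
\end{proposition}

\begin{proof}
Fix $x_0\in M$ and $0<r\leq\sqrt T$, and introduce the periodic weight
$$
\varphi(x)=\sum_{n\in\mathbb Z^2}\exp\Big\{-\Big(1+\frac{|x-x_0-n|^2}{r^2}\Big)^{1/2}\Big\}.
$$
It satisfies $|\nabla_H\varphi|\leq\varphi/r$, $|\nabla_H^2\varphi|\leq C\varphi/r^2$ and $\varphi\leq C$, and $\varphi\geq1/C$ on $D(x_0,r)$. Moreover, $\int_M\varphi f\leq C\sup_x\int_{D(x,r)}f$ for $f\geq0$. With $\vartheta=\nabla_H\varphi/\varphi$, the function $\eta=\varphi\rho$ solves
$$
\cL\eta+2\vartheta\cdot\nabla_H\eta+c\eta=0,\qquad c=V-v\cdot\vartheta-2|\vartheta|^2+\frac{\Delta_H\varphi}\varphi.
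$$
For $t\leq r^2$, the definition of $V$ gives $|v\cdot\vartheta|\leq|v|/r\leq\kappa/r+V$. Also $|\dv\vartheta|\leq Cr^{-2}$. So Lemma \ref{nash} applies on $[0,r^2]$, with $\gamma(t)=C/(r\sqrt t)$ and $\Gamma\leq C$.

Split $|v_0|=f_1+f_2$, where $f_1=|v_0|\mathbf 1_{\{r|v_0|>1\}}$. By (\ref{data}), $\|\varphi f_1\|_1\leq C\varepsilon^2r^2$ and $\|\varphi f_2\|_2\leq C\varepsilon r^{1/2}$. Therefore
\begin{align*}
\|\eta(r^2)\|_2&\leq C\big(r^{-3/2}\|\varphi f_1\|_1+\|\varphi f_2\|_2\big)\leq C\varepsilon r^{1/2},\\
\|\eta(r^2)\|_\infty&\leq C\big(r^{-3}\|\varphi f_1\|_1+r^{-3/2}\|\varphi f_2\|_2\big)\leq C\varepsilon r^{-1}.
\end{align*}
As $x_0$ and $r$ are arbitrary, the proposition follows.
\end{proof}

The second bound in Proposition \ref{prop1} is an average over discs. It holds pointwise, up to an error controlled by $\mu$.

\begin{proposition}[\textbf{Estimate on $\rho$ along vertical lines}]\label{prop2}
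There is a constant $C_3$ such that, with $\lambda(t)=C_3\varepsilon^2t^{-1/2}$ and $P_*=([\rho]^2-\lambda)_+$,
$$
\int_0^\tau\!\!\int_MP_*^2\leq C\varepsilon^4\mu(\tau),\qquad\tau\leq T.
$$
\end{proposition}

\begin{proof}
Multiplying (\ref{eqrho}) by $2\rho$ and integrating in $z$, we see that
$$
(\partial_t-\Delta_H)[\rho]^2+\dv\int_{-h}^hv\rho^2dz\leq0.
$$
By Proposition \ref{prop1}, the flux satisfies
$$
\Big|\int_{-h}^hv\rho^2dz\Big|\leq\kappa[\rho]^2+\|\rho\|_\infty^2Q\leq\kappa\lambda+\kappa P_*+C\varepsilon^2t^{-1}Q.
$$
Let $K_t$ be the heat kernel on $\mathbb R^2$, for which $\|\nabla_HK_t\|_{L^1(\mathbb R^2)}\leq t^{-1/2}$. By Proposition \ref{prop1}, we can choose $C_3$ so that $K_{t/2}*[\rho(t/2)]^2\leq\lambda(t)/2$. Furthermore,
$$
\int_{t/2}^t(t-s)^{-1/2}\kappa(s)\lambda(s)ds\leq\frac{\sqrt2}4\lambda(t)\leq\frac{\lambda(t)}2.
$$
Hence Duhamel's formula on $[t/2,t]$ bounds $[\rho(t)]^2$ by $\lambda(t)$ plus the terms containing $P_*$ and $Q$. Integrating over $M$, we get
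\begin{equation}\label{volt}
\|P_*(t)\|_1\leq\int_{t/2}^t(t-s)^{-1/2}\Big(\frac{\|P_*(s)\|_1}{8\sqrt s}+C\varepsilon^2\frac{\|Q(s)\|_1}s\Big)ds.
\end{equation}
Note that $\|P_*\|_1\leq\|\rho\|_2^2\leq\|v_0\|_2^2$. On an initial interval where $Q=0$, (\ref{volt}) gives $\sup\|P_*\|_1\leq\frac14\sup\|P_*\|_1$, so $P_*=0$ there. Thus $I=\int_0^\tau t^{-1}\|P_*\|_1dt$ is finite. Since $\int_s^{2s}t^{-1}(t-s)^{-1/2}dt\leq2s^{-1/2}$, (\ref{volt}) yields $I\leq\frac14I+C\varepsilon^2\mu(\tau)$. It remains to observe that $P_*\leq2h\|\rho\|_\infty^2\leq C\varepsilon^2t^{-1}$.
\end{proof}

We now estimate the set where the energy of a vertical line is too large. Put
$$
\mathcal B=\{(x,t)\,|\,[v]^2>16\lambda(t)\},\qquad N(\tau)=\int_0^\tau\!\!\int_M[v]^4\mathbf 1_{\mathcal B}.
$$

\begin{proposition}[\textbf{Estimate on $\mathcal B$}]\label{prop3}
There are $\varepsilon_2,d_0\in(0,1]$, depending only on $h$, with the following property. If $\varepsilon\leq\varepsilon_2$, then there is $T_*>0$, depending only on $h,f_0,\|v_0\|_2,\varepsilon$ and $r_0$, such that $N(T)\leq d^2$ whenever $T\leq T_*$ and $\|v(0)-v_0\|_2<d\leq d_0$.
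\end{proposition}

\begin{proof}
\textbf{Step 1. Decomposition of $v$.} Split the pressure (\ref{press}) as $p=p_1+p_2$, where $p_2=\Pi(\overline{v\otimes v}\,\mathbf 1_{\mathcal B})$. Then $v=y+\psi+\chi$, where
\begin{alignat*}{2}
\cL y+f_0y^\perp&=0,&\qquad y(0)&=v_0,\\
\cL\psi+f_0\psi^\perp&=-\nabla_Hp_1,&\psi(0)&=0,\\
\cL\chi+f_0\chi^\perp&=-\nabla_Hp_2,&\chi(0)&=v(0)-v_0.
\end{alignat*}
Outside $\mathcal B$ we have $[v]^2\leq16\lambda$, and $\int_M[v]^2\leq\|v_0\|_2^2$. Also $\|\xi\|_6\leq C\|v_0\|_2$. Therefore
$$
\|p_1\|_6\leq C\lambda^{5/6}\|v_0\|_2^{1/3}+C|f_0|\|v_0\|_2\leq Kt^{-5/12},
$$
with $K$ depending only on $h$, $f_0$ and $\|v_0\|_2$. By Lemma \ref{lin} (iii), $\|\psi\|_\infty\leq CKt^{-1/6}$. We choose $T_*\leq r_0^2$ and $\varepsilon_2$ so small that, for $t\leq T$,
\begin{equation}\label{good}
|\psi|\leq\kappa/4,\qquad[\psi]\leq\lambda^{1/2},\qquad\rho\leq\kappa/4.
\end{equation}
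The last inequality uses Proposition \ref{prop1}.

Fix $\tau\leq T$, and abbreviate $\mu=\mu(\tau)$ and $n=d^2+N(\tau)$. Since $\int_0^\tau\|p_2\|_2^2\leq CN(\tau)$, Lemma \ref{lin} (ii) gives
\begin{equation}\label{estchi}
\tn{\chi}_\tau^2+\int_0^\tau t^{-3/2}\|(|\chi|-\kappa/2)_+\|_1dt\leq Cn.
\end{equation}
Let $\zeta$ solve $\cL\zeta=0$ with $\zeta(0)=|v_0|$. The Coriolis term only rotates $y$, so $|y|\leq\zeta$ by the maximum principle. The difference $\rho_*=\zeta-\rho$ solves $\cL\rho_*=V\rho$ with zero data. Hence $\rho_*\geq0$, and by Proposition \ref{prop1},
$$
\|\rho_*(t)\|_1=\int_0^t\!\!\int_\Omega V\rho\leq C\varepsilon\int_0^ts^{-1}\|Q(s)\|_1ds.
$$
By Fubini's theorem,
\begin{equation}\label{estnu}
\nu:=\int_0^\tau t^{-3/2}\|\rho_*\|_1dt\leq C\varepsilon\mu.
\end{equation}

\textbf{Step 2. Estimate on $\mu$.} We have $|v|\leq\rho+\rho_*+|\psi|+|\chi|$. By (\ref{good}),
$$
(|v|-\kappa)_+\leq\rho_*+(|\chi|-\kappa/2)_+.
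$$
Thus $\mu\leq C\varepsilon\mu+Cn$, by (\ref{estchi}) and (\ref{estnu}). As $\mu$ is finite, for small $\varepsilon_2$ we obtain
\begin{equation}\label{estmu}
\mu\leq Cn,\qquad\nu\leq C\varepsilon n.
\end{equation}

\textbf{Step 3. Estimate on $N$.} Put $\zeta_1=\min\{\rho_*,\kappa/4\}$ and $\zeta_2=(\zeta-\kappa/4)_+$. Then $\zeta\leq\rho+\zeta_1+\zeta_2$ and $[\rho]\leq\lambda^{1/2}+P_*^{1/2}$. By (\ref{good}),
$$
[v]\leq2\lambda^{1/2}+P_*^{1/2}+[\zeta_1]+[\zeta_2]+[\chi].
$$
On $\mathcal B$ the first term is less than $[v]/2$, and therefore
$$
N(\tau)\leq C\int_0^\tau\!\!\int_M\big(P_*^2+[\zeta_1]^4+[\zeta_2]^4+[\chi]^4\big).
$$
We bound the four terms in turn. The first is at most $C\varepsilon^4\mu$, by Proposition \ref{prop2}. The second is at most $C\nu$, because $[\zeta_1]^4\leq C\kappa^3\|\rho_*\|_{L^1_z}$. For the third, (\ref{good}) gives $\zeta_2\leq\rho_*$, so $\tn{\zeta_2}_\tau^2\leq C\nu$ by Lemma \ref{lin} (i). By (\ref{lady}), the third term is then at most $C\nu^2$. By (\ref{lady}) and (\ref{estchi}), the fourth is at most $Cn^2$. In view of (\ref{estmu}),
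$$
N(\tau)\leq C_4(\varepsilon n+n^2),\qquad n=d^2+N(\tau).
$$
Choose $\varepsilon_2$ and $d_0$ so that $C_4\varepsilon_2\leq\frac18$ and $C_4d_0^2\leq\frac1{16}$. Then $N(\tau)\leq d^2$ implies $N(\tau)\leq d^2/2$. Since $N$ is continuous and $N(0)=0$, we conclude that $N(T)\leq d^2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
(i) Assume $\varepsilon_0<\varepsilon_2^2$, and take any $\varepsilon$ with $\Theta(v_0)<\varepsilon^2\leq\varepsilon_2^2$. Then (\ref{data}) holds for some $r_0$. Let $T_*$ be given by Proposition \ref{prop3}, and let $v$ be any weak solution with data $v_0$. By Lemma \ref{reg}, for each $s>0$ the translate $v(\cdot+s)$ is smooth on $\Omega\times[0,T_*]$, and its $L^2$ norm is at most $\|v_0\|_2$. Moreover, $\|v(s)-v_0\|_2\to0$ as $s\to0$. Applying Proposition \ref{prop3} to these translates, we obtain
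$$
\lim_{s\to0}\int_0^{T_*}\!\!\int_M[v(t+s)]^4\,\mathbf 1_{\{[v(t+s)]^2>16\lambda(t)\}}\,dxdt=0.
$$
The function $[v]$ is continuous for $t>0$. By Fatou's lemma, the open set
$$
\{(x,t)\in M\times(0,T_*)\,|\,[v(t)]^2>16\lambda(t)\}
$$
has measure zero, and so it is empty. This means that
$$
\|v(t)\|_{L^\infty_HL^2_z}\leq4C_3^{1/2}\varepsilon\,t^{-1/4},\qquad0<t<T_*.
$$
Letting $\varepsilon^2$ decrease to $\Theta(v_0)$ proves (i).

(ii) Existence is part of Lemma \ref{reg}. Decrease $\varepsilon_0$ so that $8(C_3\varepsilon_0)^{1/2}<\varepsilon_1$. By (i), any two weak solutions with data $v_0$ satisfy (\ref{cond}) for some small $T>0$. By Theorem \ref{thm1}, they coincide.
\end{proof}

\end{document}
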